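# A short proof of the principal kinematic formula on the quaternionic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernig and Solanes determined the principal kinematic formula for $\mathrm{Sp}(2)\mathrm{Sp}(1)$ by computing the algebra of invariant valuations through differential forms. We give a direct proof. The formula is diagonal in a basis of Laplace eigenfunctions on the Grassmannians, and a single Gaussian integral gives the diagonal entries. A final section, not needed for this proof, recovers the algebra and hence all the other kinematic formulas.

## 1. Introduction

Let $G=\mathrm{Sp}(2)\mathrm{Sp}(1)$ act on $\mathbb H^2=\mathbb R^2\otimes\mathbb H$, by matrices on the left and unit scalars on the right. Give $\bar G=G\ltimes\mathbb H^2$ the product of Haar probability measure and Lebesgue measure. Let $\mathrm{Val}^G$ be the space of continuous, translation invariant, $G$-invariant valuations on convex bodies. A valuation of degree $k$ restricts on each $k$-plane $E\in\mathrm{Gr}_k$ to a multiple of volume. This multiple is its *Klain function* at $E$.

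Write $(q_1,q_2,q_3,q_4)=(1,\mathbf i,\mathbf j,\mathbf k)$. For $k\le4$ and $\theta\in\mathbb R^k$ put
$$r_p=(\cos\theta_p,\sin\theta_p),\qquad E_\theta=\operatorname{span}_{\mathbb R}\{r_1q_1,\dots,r_kq_k\},\qquad \lambda_{pq}=\cos(\theta_p-\theta_q).$$
For $k=4$ put $S_1=\lambda_{12}^2+\lambda_{34}^2$ and $P_1=\lambda_{12}\lambda_{34}$. Define $S_2,P_2$ and $S_3,P_3$ in the same way from the pairings $13|24$ and $14|23$. Set $f_{k,0}=1$ and
$$f_{k,1}=\sum_{p<q\le k}\lambda_{pq}^2\quad(k=2,3,4),\qquad f_{3,2}=\lambda_{12}^2\lambda_{13}^2+\lambda_{12}^2\lambda_{23}^2+\lambda_{13}^2\lambda_{23}^2,$$
$$f_{4,2}=P_1^2+P_2^2+P_3^2,\qquad f_{4,3}=S_1S_2+S_1S_3+S_2S_3,$$
$$f_{4,4}=2(S_1P_2P_3+P_1S_2P_3+P_1P_2S_3)+3\sum_p\prod_{q\ne p}\lambda_{pq}^2 .$$

The kinematic formula is stated in the basis given by the following earlier result.

**Classification** [BS14, Corollary 1.1 and Theorem 2]. *For $k\le4$, every $G$-orbit in $\mathrm{Gr}_k$ contains some $E_\theta$, and the $f_{k,i}$ define invariant functions on $\mathrm{Gr}_k$. The space $\mathrm{Val}^G$ has a basis of valuations $\varphi_{k,i}$ of degree $k$, $0\le k\le 8$, such that*
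$$\mathrm{Kl}_{\varphi_{k,i}}(E)=\mathrm{Kl}_{\varphi_{8-k,i}}(E^\perp)=f_{k,i}(E)\qquad(k\le4).$$

The $f_{k,i}$ are smooth, since invariant valuations are smooth [A].

**Theorem 1** (Bernig–Solanes [BS17, Theorem 1]). *For all convex bodies $A,B\subset\mathbb H^2$,*
$$\int_{\bar G}\chi(A\cap\bar gB)\,d\bar g=\sum_{k=0}^8\sum_{i,j}C^k_{ij}\,\varphi_{k,i}(A)\,\varphi_{8-k,j}(B),\tag{1}$$
*where $C^{8-k}=C^k$, $C^0=1$, $C^1=\frac{32}{35\pi}$, and*
$$C^2=\frac1{96}\begin{pmatrix}15&-3\\-3&7\end{pmatrix},\qquad C^3=\frac4{2835\pi}\begin{pmatrix}279&-39&-30\\-39&19&34\\-30&34&-32\end{pmatrix},$$
$$C^4=\frac1{69120}\begin{pmatrix}10548&-1716&1236&-150&-630\\-1716&1268&-1876&-586&678\\1236&-1876&3188&1274&-582\\-150&-586&1274&701&-483\\-630&678&-582&-483&189\end{pmatrix}.$$

In [BS17] symmetric terms are collected, so the coefficients there are twice these entries, except on the diagonal of $C^4$.

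**Previous work.** The only proof I know is the original one. Starting from the classification, it determines the invariant curvature measures and computes their Rumin differentials. It then locates them in irreducible $\mathrm{SO}(8)$-modules, finds their Klain functions with the help of Radon transform multipliers, computes the convolution, and inverts the Poincaré pairing. Kotrbatý and Wannerer [KW1] later treated $\mathrm{Spin}(9)$, also through invariant forms. General spectral results are available too: the multipliers of the cosine transform [OP], which enter the proof of the classification, and the pairing of highest weight vectors [KW2]. To deduce (1) from these one would still need the norms of the invariant eigenfunctions.

**What is new.** The contribution is the proof, which has two steps.

1. The formula is diagonal in a basis of Laplace eigenfunctions. It is therefore determined by a single column of its kernel, the one belonging to a subspace of a quaternionic line.
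2. Along the curve $\theta=(0,\dots,0,\tau)$ this column is an elementary Gaussian moment. Together with the classical mean value, this gives all the constants.

From valuation theory we use only the statements quoted above, which [BS17] also takes as given. We use no result of [BS17]. The proof of Theorem 1 involves no differential forms, highest weights, multiplier formulas, $L^2$-norms of eigenfunctions or products of valuations.

The eigenfunctions, and their use alongside the cosine transform, come from [BS14]. We verify them from scratch. The reduction in Section 2 is the classical template method, and its kernel is that of Howard's Poincaré formula [Ho].

## 2. Reduction to a kernel

Let $\xi_E$ be a unit $k$-vector spanning $E$. By the Cauchy–Kubota formula [KR], the mean of $|\langle\xi_E,\xi_F\rangle|$ over $F\in\mathrm{Gr}_k(\mathbb R^n)$ is
$$b_{n,k}=\binom nk^{-1}\frac{\omega_k\omega_{n-k}}{\omega_n},$$
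where $\omega_n$ is the volume of the unit ball. For $k=1,2,3,4$ respectively,
$$b_{8,k}=\tfrac{32}{35\pi},\ \tfrac17,\ \tfrac{32}{105\pi},\ \tfrac3{35},\qquad b_{4,k}=\tfrac4{3\pi},\ \tfrac13,\ \tfrac4{3\pi},\ 1 .$$

The left side of (1) equals $\int_G\mathrm{vol}(A-gB)\,dg$. This is symmetric in $A,B$, homogeneous of total degree $8$, and an element of $\mathrm{Val}^G$ in each argument. So (1) holds for some matrices $C^k$, with $C^{8-k}$ the transpose of $C^k$.

Let $k\le4$ and $E,F\in\mathrm{Gr}_k$. For unit cubes $A\subset E$ and $B\subset F^\perp$ we have $\mathrm{vol}(\varepsilon A-gB)=\varepsilon^k|\langle\xi_E,g\xi_F\rangle|$. Comparing coefficients of $\varepsilon^k$ gives
$$K_k(E,F):=\int_G|\langle\xi_E,g\xi_F\rangle|\,dg=\sum_{i,j}C^k_{ij}f_{k,i}(E)f_{k,j}(F).\tag{2}$$
The mean of $K_k$ in either variable is $b_{8,k}$. This gives $C^0$ and $C^1$. From now on $k\in\{2,3,4\}$.

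## 3. The kernel is diagonal

Let $\mathcal F_k$ be the span of the $f_{k,i}$. Define a second basis by $h_{k,0}=1$ and the table below. The last column is the value at $\theta=(0,\dots,0,\tau)$, where $y=\cos^2\tau$.

| | coefficients of $f_{k,0},f_{k,1},\dots$ | value on the curve |
|---|---|---|
| $h_{2,1}$ | $(-3,7)$ | $7y-3$ |
| $h_{3,1}$ | $(-9,7,0)$ | $14y-2$ |
| $h_{3,2}$ | $(15,-17,16)$ | $16y^2-2y-2$ |
| $h_{4,1}$ | $(-18,7,0,0,0)$ | $21y+3$ |
| $h_{4,2}$ | $(66,-43,8,20,0)$ | $60y^2+15y-3$ |
| $h_{4,3}$ | $(0,-1,6,0,0)$ | $15y-3$ |
| $h_{4,4}$ | $(-210,226,-194,-161,63)$ | $189y^3-105y^2+75y-15$ |

Let $\Delta$ be the Laplacian of $\mathrm{Gr}_k$ for the Hilbert–Schmidt metric on $T_E\mathrm{Gr}_k=\mathrm{Hom}(E,E^\perp)$.

**Lemma 2.** *The functions $h_{3,0},h_{3,1},h_{3,2}$ are eigenfunctions of $-\Delta/4$ with eigenvalues $0,7,15$. The functions $h_{4,0},\dots,h_{4,4}$ are eigenfunctions with eigenvalues $0,7,15,10,24$.*

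*Proof.* **Coordinates.** Put $x_i=\cos\psi_i$, where
$$\psi=\begin{cases}2(\theta_2-\theta_3,\ \theta_3-\theta_1,\ \theta_1-\theta_2),&k=3,\\ (\theta_1+\theta_2-\theta_3-\theta_4,\ \theta_1-\theta_2+\theta_3-\theta_4,\ \theta_1-\theta_2-\theta_3+\theta_4),&k=4.\end{cases}$$
Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $x_i$.

For $k=3$ we have $2f_{3,1}=3+e_1$ and $4f_{3,2}=3+2e_1+e_2$. Hence
$$2h_{3,1}=7e_1+3,\qquad 2h_{3,2}=8e_2-e_1+3.\tag{3}$$

For $k=4$ we have $2P_1=x_2+x_3$, and the numbers $2\lambda_{12}^2,2\lambda_{34}^2$ are $1+x_2x_3\mp\sin\psi_2\sin\psi_3$. The other two pairings are analogous. Thus
$$f_{4,1}=3+e_2,\qquad 2f_{4,2}=e_1^2-e_2,\qquad f_{4,3}=3+2e_2+e_1e_3,$$
and, with $w=3e_3^2-e_2^2$,
$$\begin{aligned}f_{4,4}&=\tfrac12(e_1^2+e_2+e_2^2+e_1e_3)+\tfrac32\Big[\prod_{i<j}(1+x_ix_j)-\prod_i(1-x_i^2)\Big]\\&=w+5e_1e_3+2e_1^2-e_2.\end{aligned}$$
Therefore
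$$\begin{aligned}h_{4,1}&=7e_2+3,& h_{4,2}&=20e_1e_3+4e_1^2-7e_2-3,\\ h_{4,3}&=3e_1^2-4e_2-3,\quad& h_{4,4}&=63w+154e_1e_3+29e_1^2-62e_2-15.\end{aligned}\tag{4}$$

**The radial part of $\Delta$** (cf. [He, Ch. II, §3]). Let $J=\prod_{i<j}(x_i-x_j)$ for $k=3$, and $J=\prod_{i<j}(x_i-x_j)\prod_i\sin\psi_i$ for $k=4$. We claim that every smooth invariant $f$ satisfies
$$\Delta f=\sum_p\big(\partial_{\theta_p}^2f+\partial_{\theta_p}\log|J|\cdot\partial_{\theta_p}f\big)\qquad\text{where }J\neq0.\tag{5}$$

The coordinate lines of the torus $\{E_\theta\}$ are orthogonal unit speed geodesics. Its normal space $N$ has dimension $12$. It consists of the maps $E_\theta\to E_\theta^\perp$ sending each $r_pq_p$ into $\bigoplus_{p'\ne p}\mathbb R^2q_{p'}$.

The Lie algebra of $G$ contains the maps $z\mapsto Mqz+mzq$, where $q\in\{\mathbf i,\mathbf j,\mathbf k\}$, $M$ is a real symmetric $2\times2$ matrix, and $m\in\mathbb R$. They give twelve Killing fields $Z_1,\dots,Z_{12}$, which lie in $N$ along the torus.

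Take $q=\mathbf i$. Up to signs, the map acts by $M+mI$ between $\mathbb R^2q_1$ and $\mathbb R^2q_2$, and by $M-mI$ between $\mathbb R^2q_3$ and $\mathbb R^2q_4$. Write
$$M\pm mI=m_\pm I+\begin{pmatrix}a&b\\b&-a\end{pmatrix},\qquad \ell(\sigma)=b\cos\sigma-a\sin\sigma .$$
Use the basis $r_p,r_p^\perp$ in the $p$-th copy of $\mathbb R^2$, taking $r_4=r_3$ if $k=3$. Only four orthonormal coordinates of $N$ are involved. Up to signs they are
$$\ell(\theta_1+\theta_2)\pm m_+\sin(\theta_1-\theta_2)\quad\text{and}\quad\begin{cases}\ell(2\theta_3),\ \ m_-+a\cos2\theta_3+b\sin2\theta_3,&k=3,\\ \ell(\theta_3+\theta_4)\pm m_-\sin(\theta_3-\theta_4),&k=4.\end{cases}$$
Up to nonzero constants, their determinant with respect to $(m_+,m_-,a,b)$ is
$$\begin{aligned}\sin(\theta_1-\theta_2)\sin(\theta_1+\theta_2-2\theta_3)&\ \propto\ x_1-x_2&&(k=3),\\ \sin(\theta_1-\theta_2)\sin(\theta_3-\theta_4)\sin\psi_1&\ \propto\ (x_2-x_3)\sin\psi_1&&(k=4).\end{aligned}$$
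The choices $q=\mathbf j,\mathbf k$ fill the other eight coordinates in the same way. So $\det\langle Z_i,Z_j\rangle$ is a nonzero constant times $J^2$.

Where $J\ne0$ the $Z_i$ span $N$, so $\nabla f$ is tangent to the torus. From $Z_jf=0$ and the Killing equation we get $\mathrm{Hess}f(Z_i,Z_j)=\langle Z_i,\nabla_{\nabla f}Z_j\rangle$. By symmetry this is half the derivative of $\langle Z_i,Z_j\rangle$ along $\nabla f$. The trace of the Hessian over $N$ is therefore the derivative of $\log|J|$ along $\nabla f$. This proves (5).

**The eigenvalues.** Let $D$ be one quarter of the operator in (5), and let $\Gamma(f,g)=\frac14\sum_p\partial_{\theta_p}f\,\partial_{\theta_p}g$. For both values of $k$,
$$D(fg)=fDg+gDf+2\Gamma(f,g),\qquad Dx_i=-2x_i+\sum_{j<l}\delta_{jl}x_i,$$
where $\delta_{jl}$ is the derivation $\Gamma(x_j-x_l,\cdot)/(x_j-x_l)$. Up to permuting indices, the required values are:

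| | $\Gamma(x_1,x_1)$ | $\Gamma(x_1,x_2)$ | $\delta_{12}(x_1+x_2)$ | $\delta_{12}(x_1x_2)$ | $\delta_{12}x_3$ |
|---|---|---|---|---|---|
| $k=3$ | $2-2x_1^2$ | $x_3-x_1x_2$ | $-2(x_1+x_2)$ | $x_3-2-3x_1x_2$ | $-1-x_3$ |
| $k=4$ | $1-x_1^2$ | $0$ | $-(x_1+x_2)$ | $-1-x_1x_2$ | $0$ |

For $k=3$ these give
$$De_1=-7e_1-3,\qquad De_2=-15e_2+e_1-6.$$
For $k=4$ they give $De_1=-4e_1$, $De_2=-7e_2-3$ and $De_3=-9e_3-e_1$. The product rule then yields
$$D(e_1^2)=-10e_1^2+4e_2+6,\qquad D(e_1e_3)=-15e_1e_3-e_1^2+2e_2,$$
$$Dw=-24w-22e_1e_3-4e_1^2+10e_2 .$$
Substituting in (3) and (4) proves the eigenvalue equations where $J\ne0$. By continuity and invariance they hold on all of $\mathrm{Gr}_k$. ∎

**Lemma 3.** *There are constants $c_{k,i}$, with $c_{k,0}=b_{8,k}$, such that*
$$K_k(E,F)=\sum_ic_{k,i}\,h_{k,i}(E)\,h_{k,i}(F).$$

*Proof.* The cosine transform $Tf(E)=\int|\langle\xi_E,\xi_F\rangle|f(F)\,dF$ is self-adjoint. It commutes with $\mathrm{SO}(8)$, and hence with the Casimir operator $\Delta$. On $G$-invariant functions it has kernel $K_k$, so by (2) it preserves $\mathcal F_k$.

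For $k=3,4$, Lemma 2 shows that $\Delta$ has simple spectrum on $\mathcal F_k$. Thus the $h_{k,i}$ are orthogonal eigenfunctions of $T$.

For $k=2$ the same conclusion follows if $h_{2,1}$ has mean zero, because $T$ preserves constants. For an orthonormal basis $z_1,z_2$ of $E$,
$$f_{2,1}(E)=\sum_{q=\mathbf i,\mathbf j,\mathbf k}\langle z_1q,z_2\rangle^2.\tag{6}$$
Indeed, the right side is an invariant function of $E$ and equals $\lambda_{12}^2$ at $E_\theta$. Each of its three terms has mean $1/7$, so $h_{2,1}$ has mean zero.

Now expand $K_k(E,\cdot)$ in the orthogonal basis $h_{k,i}$. The $i$-th coefficient is $Th_{k,i}(E)/\|h_{k,i}\|^2$, a constant multiple of $h_{k,i}(E)$. For $i=0$ it is $b_{8,k}$. ∎

## 4. One Gaussian integral

The plane $E_0$ lies in $\mathbb H\oplus0$, and the stabilizer of this quaternionic line in $G$ acts on it as $\mathrm{SO}(4)$. Averaging first over the stabilizer gives
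$$K_k(E,E_0)=b_{4,k}\,u_k(E).\tag{7}$$
Here $u_k(E)$ is the mean $k$-volume of the orthogonal projection of a unit cube of $E$ to a uniformly random quaternionic line.

**Lemma 4.** *At $\theta=(0,\dots,0,\tau)$, with $y=\cos^2\tau$,*
$$u_2=\frac{3+y}8,\qquad u_3=\frac{8(8+8y-y^2)}{315},\qquad u_4=\frac{3(5+15y-5y^2+y^3)}{160}.$$

*Proof.* In an isometric coordinate on the line, the projection is $(z_1,z_2)\mapsto az_1+bz_2$, with $(a,b)$ uniform on $S^7$. So $u_k$ is the mean volume spanned by
$$aq_1,\ \dots,\ aq_{k-1},\ (a\cos\tau+b\sin\tau)q_k .$$
Since $|a|^2$ has density $6x(1-x)$ on $[0,1]$, the value at $\tau=0$ is
$$\mathbb E|a|^k=\frac{24}{(k+4)(k+6)}.\tag{8}$$
It remains to find $u_k$ up to a factor independent of $\tau$. By homogeneity we may take $a,b$ to be independent standard Gaussian vectors in $\mathbb H$.

Multiply the $k$ vectors on the left by $\bar a/|a|$. The vector $\bar abq_k/|a|$ is standard Gaussian and independent of $a$. Let $\beta$ be its component in $\mathbb R^d=\operatorname{span}(q_k,\dots,q_4)$, where $d=5-k$. The volume equals
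$$|a|^{k-1}\,\big|\,|a|q_k\cos\tau+\beta\sin\tau\big| .$$

Let $\alpha$ be a standard Gaussian vector in $\mathbb R^d$, independent of $\beta$. The densities of $|a|$ and $|\alpha|$ are proportional to $r^3e^{-r^2/2}$ and $r^{4-k}e^{-r^2/2}$, whose ratio is $r^{k-1}$. As the law of $\beta$ is rotation invariant,
$$u_k\ \propto\ \mathbb E\big[|\alpha|^{2k-2}\,|\alpha\cos\tau+\beta\sin\tau|\big]=\mathbb E\big[|\alpha\cos\tau+\beta\sin\tau|^{2k-2}\,|\alpha|\big].$$
The equality holds because the joint law of $\alpha$ and $\alpha\cos\tau+\beta\sin\tau$ is symmetric.

The last integrand is a polynomial in $\beta$. Put $\rho=|\alpha|^2$ and $z=1-y$. For $k=2,3,4$ respectively, its mean over $\beta$ is $|\alpha|$ times
$$y\rho+3z,\qquad y^2\rho^2+8yz\rho+8z^2,\qquad y^3\rho^3+15y^2z\rho^2+45yz^2\rho+15z^3 .$$
Since $\mathbb E(|\alpha|\rho^m)=(d+1)(d+3)\cdots(d+2m-1)\,\mathbb E|\alpha|$, the function $u_k$ is proportional to
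$$4y+3z,\qquad15y^2+24yz+8z^2,\qquad48y^3+120y^2z+90yz^2+15z^3,$$
respectively. Normalizing by (8) gives the lemma. ∎

**Proof of Theorem 1.** By (7) and Lemma 3, $u_k$ is a linear combination of the $h_{k,i}$, and the coefficient of $h_{k,0}$ is $b_{8,k}/b_{4,k}$. Comparing Lemma 4 with the values of the $h_{k,i}$ on the curve gives
$$\begin{gathered}u_2=\frac37+\frac{h_{2,1}}{56},\qquad u_3=\frac8{35}+\frac{h_{3,1}}{70}-\frac{h_{3,2}}{630},\\ u_4=\frac3{35}+\frac{90h_{4,1}-14h_{4,2}+72h_{4,3}+h_{4,4}}{10080}.\end{gathered}\tag{9}$$
For $k=2,3$ the comparison is a triangular system. For $k=4$, write $10080u_4=864+\sum_{i\ge1} a_ih_{4,i}$. The coefficients of $y^3$ and $y^2$ give $a_4=1$ and $a_2=-14$. The other two coefficients give $21a_1+15a_3=2970$ and $a_1-a_3=18$.

By Lemma 3, the coefficient of $h_{k,i}$ in (9) equals $c_{k,i}h_{k,i}(E_0)/b_{4,k}$. The values $h_{k,i}(E_0)$ are found by setting $y=1$, and none is zero. Hence
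$$(c_{2,i})=\Big(\frac17,\frac1{672}\Big),\qquad(c_{3,i})=\frac1\pi\Big(\frac{32}{105},\frac1{630},-\frac1{5670}\Big),$$
$$(c_{4,i})=\Big(\frac3{35},\frac1{2688},-\frac1{51840},\frac1{1680},\frac1{1451520}\Big).$$
Regard $h_{k,i}$ as its row of coefficients in the basis $f_{k,j}$. Then (2) says that $C^k=\sum_ic_{k,i}\,h_{k,i}^{\mathsf T}h_{k,i}$, and these are the matrices in Theorem 1. ∎

## 5. Complement: the algebra and the other kinematic formulas

This section uses two standard facts about the Alesker product [A].

First, the pairing that takes the coefficient of volume in $\phi\psi$ is perfect on $\mathrm{Val}^G$, and (1) is its inverse. The formula for $\int_{\bar G}\phi(A\cap\bar gB)\,d\bar g$ is obtained by multiplying the first factors in (1) by $\phi$ [BF11, §2.4].

Second, suppose $\phi,\psi$ have Crofton measures $m,m'$. This means that $\mathrm{Kl}_\phi(E')=\int|\langle\xi_{E'},\xi_E\rangle|\,dm(E)$, and likewise for $\psi$. Then [BF06, §1.2]
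$$\mathrm{Kl}_{\phi\psi}(W)=\iint|\langle\xi_W,\xi_E\wedge\xi_F\rangle|\,dm(E)\,dm'(F).\tag{10}$$
The contraction of $\xi_W$ by $\xi_E$ or $\xi_F$ is a decomposable multivector in $W$. So the right side depends only on the values of the two Klain functions on subspaces of $W$, and any measures producing those values may be used.

Let $\mu_k$ be the intrinsic volumes and $t=\frac2\pi\mu_1$. Let $s,v,u$ be the means of $\mu_2,\mu_3,\mu_4$ of the projection to a random quaternionic line. Their Klain functions are $u_2,u_3,u_4$. Let $\eta_{k,i}$ be the valuation with Klain function $h_{k,i}$.

**Theorem 5** (cf. [BS17, Theorem 2 and §8]). *Theorem 1, the classical products of intrinsic volumes, and the following identities determine the algebra $\mathrm{Val}^G$:*

(a) $t\eta_{2,1}=\frac4{3\pi}\eta_{3,1}$, $\quad t\eta_{3,1}=\frac34\eta_{4,1}$, $\quad t\eta_{3,2}=\frac14\eta_{4,2}$;

(b) $\varphi_{2,1}^2=2\varphi_{4,0}-\frac23\varphi_{4,1}+\frac73\varphi_{4,2}-\frac16\varphi_{4,3}$;

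(c) $sv^2=\frac{256\pi}{735}\,\mathrm{vol}$.

*The algebra is generated by $t,s,v,u$ and has the basis*
$$1,\ t,\ t^2,s,\ t^3,ts,v,\ t^4,t^2s,tv,s^2,u,\ t^5,t^3s,t^2v,\ t^6,t^4s,\ t^7,\ t^8 .$$

*Proof.* (a) For $\phi$ of degree $k$, (10) gives $\mathrm{Kl}_{\mu_1\phi}=b_{k+1,1}^{-1}R\,\mathrm{Kl}_\phi$, where $R$ averages over the hyperplanes of $W$. By (6), $Rf_{2,1}=f_{3,1}/3$. The operator $R$ commutes with the Casimir operator and preserves the value at $E_0$. So Lemma 2 gives $Rh_{3,1}=h_{4,1}/2$ and $Rh_{3,2}=h_{4,2}/6$.

(b) Let $W=E_\theta$, with basis $r_pq_p$. Oriented $2$-planes in $W$ correspond to points $(\xi^+,\xi^-)\in S^2\times S^2$, where
$$\xi^\pm=(\xi_{12}\pm\xi_{34},\ \xi_{13}\pm\xi_{42},\ \xi_{14}\pm\xi_{23}).$$
The inner and wedge products of $\xi,\zeta$ are $\frac12(\xi^+\!\cdot\zeta^+\pm\xi^-\!\cdot\zeta^-)$. By (6), $f_{2,1}$ restricts to
$$g=\sum_{a=1}^3(A_a\xi_a^++B_a\xi_a^-)^2,$$
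where $A_1,B_1=\frac12(\lambda_{12}\mp\lambda_{34})$, and similarly for the other pairings.

The components $g_{lm}$ of $g$ in spherical harmonics have bidegrees $(0,0),(2,0),(0,2),(1,1)$. By the Funk–Hecke formula, the cosine transform of $W$ multiplies them by
$$\tfrac18\iint_{[-1,1]^2}|x+x'|\,\mathcal P_l(x)\mathcal P_m(x')\,dx\,dx'=\tfrac13,\ \tfrac1{30},\ \tfrac1{30},\ \tfrac1{15},$$
where $\mathcal P_l$ is the Legendre polynomial. The wedge kernel has the same multipliers times $(-1)^m$. So (10) equals $3\|g_{00}\|^2+30\|g_{20}\|^2+30\|g_{02}\|^2-15\|g_{11}\|^2$, with norms taken for the probability measure. Here
$$g_{00}=\tfrac13\sum(A_a^2+B_a^2),\qquad\|g_{11}\|^2=\tfrac49\sum A_a^2B_a^2,$$
$$\|g_{20}\|^2=\tfrac2{15}\sum A_a^4-\tfrac2{45}\Big(\sum A_a^2\Big)^2,$$
and likewise for $g_{02}$ with $B_a$. Substituting $A_a^2+B_a^2=S_a/2$ and $B_a^2-A_a^2=P_a$ gives
$$-\tfrac16f_{4,3}+\tfrac{11}3f_{4,2}-\tfrac23\Big(\sum P_a\Big)^2.$$
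Since $(\sum P_a)^2=e_1^2=2f_{4,2}+f_{4,1}-3$, this proves (b).

(c) Take independent uniform points $z_1,z_2,z_3\in S^7$, and uniform subspaces $F_i\subset z_i\mathbb H$ of dimensions $3,3,2$. By (7) and (10),
$$sv^2=b_{4,2}^{-1}b_{4,3}^{-2}\;\mathbb E|\xi_{F_1}\wedge\xi_{F_2}\wedge\xi_{F_3}|\cdot\mathrm{vol}.$$
Let $d_{ij}$ be the distance from $z_i$ to $z_j\mathbb H$, and write $z_3=z_1\alpha+z_2\beta$. Then $|\alpha|=d_{23}/d_{12}$ and $|\beta|=d_{13}/d_{12}$. The map $(p,p')\mapsto z_1p+z_2p'$ has Jacobian $d_{12}^4$.

Write $F_1=z_1n_1^\perp$, $F_2=z_2n_2^\perp$ and $F_3=z_3Q$, with $n_i\in S^3$ and $Q$ a $2$-plane in $\mathbb H$. The wedge product has norm $d_{12}^4|\langle\xi_Q,\bar\alpha n_1\wedge\bar\beta n_2\rangle|$. Since $\mathbb E|n_1\wedge n_2|=\frac8{3\pi}$, its mean over $Q,n_1,n_2$ is $\frac8{3\pi}b_{4,2}\,d_{12}^2d_{13}d_{23}$.

We may fix $z_3=(1,0)$ and write $z_i=(a_i,b_i)$, so that $d_{i3}=|b_i|$. Averaging over the sign of $b_1$ replaces $d_{12}^2$ by $|a_1|^2|b_2|^2+|b_1|^2|a_2|^2$. By (8),
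$$\mathbb E\,d_{12}^2d_{13}d_{23}=2\Big(\frac{24}{35}-\frac8{21}\Big)\frac8{21}=\frac{512}{2205}.$$
Multiplying by $\frac8{3\pi}b_{4,3}^{-2}=\frac{3\pi}2$ gives (c).

*The basis.* By (9), (a) and (b), the listed monomials of each degree $k\le4$ are triangular with respect to the $\eta_{k,i}$, with nonzero diagonal. For $s^2$, note that the coefficient of $\eta_{4,3}$ in (b) is $2/5$.

The pairing in degree $4$ is diagonal in the $\eta_{4,i}$, and $t^{4-k}\eta_{k,i}$ is a nonzero multiple of $\eta_{4,i}$. Hence $(\phi,\psi)\mapsto t^{8-2k}\phi\psi$ is nondegenerate in degree $k$. So multiplication by $t^{8-2k}$ maps a basis in degree $k$ to a basis in degree $8-k$.

*The product.* Since the pairing is perfect and known, it suffices to know the triple products of positive degrees summing to $8$. Identities (a) and (b) give all products of total degree at most $4$. This covers every triple of degrees except $(2,3,3)$. In that case use the bases $t^2,s$ and $t^3,ts,v$. Moving a factor $t$ turns each triple other than $s\cdot v\cdot v$ into one of degrees $(1,3,4)$ or $(2,2,4)$. The remaining triple is (c). ∎

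## References

[A] S. Alesker, *The multiplicative structure on continuous polynomial valuations*, Geom. Funct. Anal. 14 (2004), 1–26.

[BF06] A. Bernig and J. H. G. Fu, *Convolution of convex valuations*, Geom. Dedicata 123 (2006), 153–169.

[BF11] A. Bernig and J. H. G. Fu, *Hermitian integral geometry*, Ann. of Math. 173 (2011), 907–945.

[BS14] A. Bernig and G. Solanes, *Classification of invariant valuations on the quaternionic plane*, J. Funct. Anal. 267 (2014), 2933–2961.

[BS17] A. Bernig and G. Solanes, *Kinematic formulas on the quaternionic plane*, Proc. Lond. Math. Soc. 115 (2017), 725–762; arXiv:1610.06390.

[He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[Ho] R. Howard, *The kinematic formula in Riemannian homogeneous spaces*, Mem. Amer. Math. Soc. 106 (1993), no. 509.

[KR] D. A. Klain and G.-C. Rota, *Introduction to Geometric Probability*, Cambridge University Press, 1997.

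[KW1] J. Kotrbatý and T. Wannerer, *Integral geometry on the octonionic plane*, arXiv:2209.14979.

[KW2] J. Kotrbatý and T. Wannerer, *From harmonic analysis of translation-invariant valuations to geometric inequalities for convex bodies*, arXiv:2202.10116.

[OP] G. Ólafsson and A. Pasquale, *The $\mathrm{Cos}^\lambda$ and $\mathrm{Sin}^\lambda$ transforms as intertwining operators between generalized principal series representations of $\mathrm{SL}(n+1,\mathbb K)$*, Adv. Math. 229 (2012), 267–293.
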